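\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathscr{M}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Stabilization in symplectic instanton homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu and Woodward assigned a relatively $\Z/8\Z$-graded abelian group to a Heegaard splitting, using Floer theory in the extended moduli space of flat $SU(2)$-connections, and showed that it depends only on the three-manifold. We give a simpler proof of their theorem. One count of holomorphic half-strips yields an isomorphism between the chain complexes before and after a stabilization. Neither quilted Floer homology nor a composition theorem for Lagrangian correspondences is needed.
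\end{abstract}

\maketitle

\section{Introduction}

Floer defined one homology theory for homology three-spheres by counting instantons \cite{Fl1}, and another for pairs of Lagrangians by counting holomorphic strips \cite{Fl2}. The Atiyah-Floer Conjecture \cite{At} predicts that a Heegaard splitting converts the first into the second. The character variety in which the strips ought to be counted is singular, however. Manolescu and Woodward \cite{MW} replaced it by a smooth part of the extended moduli space of Jeffrey \cite{Je} and Huebschmann \cite{Hu}.

Their construction runs as follows. Let $Y=H_0\cup_\Sigma H_1$ be a Heegaard splitting of genus $h\geq 1$ of a closed, connected, oriented three-manifold, and let $G=SU(2)$. The manifold
$$N=\Bigl\{(A_1,B_1,\dots,A_h,B_h)\in G^{2h}\ \Big|\ \prod_i[A_i,B_i]\neq -I\Bigr\}$$
is symplectic and contains the Lagrangians $L_i=\Hom(\pi_1(H_i),G)$. Symplectic cutting gives a compactification $X=N\cup R$, whose two-form degenerates along the hypersurface $R$. The \emph{symplectic instanton homology} $HSI(\Sigma;H_0,H_1)$ is the Floer homology of $L_0$ and $L_1$, over $\Z$, defined by the strips that miss $R$. Our purpose is to reprove their main result.

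\begin{theorem}[Manolescu-Woodward]\label{main}
Up to isomorphism of relatively $\Z/8\Z$-graded abelian groups, $HSI(\Sigma;H_0,H_1)$ depends only on $Y$.
\end{theorem}

The issue is invariance under stabilization. In \cite{MW} this is deduced from a composition theorem for quilted Floer homology \cite{WW,LL}, which first has to be extended to degenerate forms. We compare the two complexes directly. Let $X'$ be the space in genus $h+1$. The submanifold $C=\{B_{h+1}=I\}$ of $X'$ fibers over $X$. We count strips whose left half maps to $X$ and whose right half maps to $X'$, the halves being matched through $C$ along a vertical seam. The count is a chain map. It is triangular with respect to the action, and the constant strips put $\pm1$ on the diagonal, so it is invertible. Compactness comes from one local fact: near a sphere of zero area, the meridian of $R$ is the nontrivial element of $\pi_1(SO(3))$.

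Several ingredients are borrowed. The correspondence $C$ appears in \cite{MW}, as does the idea that generic transversality to $R$ excludes bubbles of zero area. The triangularity argument, with its treatment of constant solutions, follows Lekili and Lipyanskiy \cite{LL}. Isomorphisms defined by coupling two half-trajectories are familiar from \cite{AS,AM,DFL}. Our transversality lemma uses the method of Oh and Zhu \cite{OZ}.

We assume standard Floer analysis (Section~\ref{standard}), the known formulas for the two-form (Theorem~\ref{forms}), and the Reidemeister-Singer theorem. No result of \cite{MW} is used. In particular, Sections 2--4 include a proof that the groups are defined. Stabilization is treated in Section~\ref{invariance}.

\section{Floer homology}

\subsection{The nondegenerate case}\label{standard}

Let $(M,\Omega)$ be a closed symplectic manifold. Let $S$ be the strip $\R\times[0,1]$ or the half-strip $[0,\infty)\times[0,1]$, with coordinate $z=(s,t)$. The horizontal sides carry closed Lagrangians $\Lambda_0,\Lambda_1$ that meet transversely. The vertical side of the half-strip carries a closed Lagrangian $\Gamma$ that meets each $\Lambda_i$ cleanly. Let $J_z$ be a family of tame almost complex structures, compatible on an open set $\U\supset\Lambda_0\cup\Lambda_1$. On the strip, $J_z$ depends only on $t$. On the half-strip, it is constant for $s\leq1$ and depends only on $t$ for $s\geq2$. A \emph{solution} is a finite energy map $w:S\to M$ with these boundary conditions and
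$$\partial_sw+J_z(w)\partial_tw=0.$$
We use the following facts; see \cite{Fl2,Oh,MS}, together with \cite{FOOO,IS,Sch} for clean intersections and \cite{FOOO,WWo} for signs.

\begin{enumerate}
\item[(A)] Solutions converge exponentially at the ends and, in logarithmic coordinates, at the corners. The linearization $D_w$, with small exponential weights at the corners and the corner values left free, is Fredholm. Its index is additive under concatenation, and changes by $2c_1$ when a sphere is attached.
\item[(B)] A sequence $w_n$ of bounded energy has a subsequence converging to a broken solution, whose pieces we call \emph{principal}, with trees of bubbles attached at finitely many points. The bubbles are spheres, disks, and strips at the corners. The homology class is preserved, and convergence is locally uniform away from the attaching points. If an open set contains the limiting value at $z$ and the tree attached there, then $w_n$ maps a fixed neighborhood of $z$ into it for large $n$.
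\item[(C)] Once-broken solutions with regular, rigid pieces glue to ends of one-dimensional moduli spaces. In any open part of $M$ where the boundary conditions are spin and the $\Gamma\cap\Lambda_i$ are simply connected, the moduli spaces have orientations compatible with gluing.
\end{enumerate}

By a \emph{perturbation} of $J$ we mean a compatible one supported in $\U$. It depends only on $t$ in the case of the strip, and is supported over $1\leq s\leq2$ in the case of the half-strip. The next lemma will control tangencies; compare \cite{CM,OZ}.

\begin{lemma}\label{jets}
The pairs $(w,J)$ consisting of a perturbation and a nonconstant solution form a transversely cut out Banach manifold. Where $w(z)\notin\overline{\U}$, the map
$$(w,J)\mapsto\bigl(w(z),\partial_tw(z)\bigr)$$
is a submersion to $TM$ if $z$ is interior, and to $T\Gamma$ if $z$ is on the vertical side.
\end{lemma}

\begin{proof}
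The universal linearization is $\D(\xi,\dot J)=D_w\xi+\dot J(w)\partial_tw$, with values in $L^p$, $p>2$. Suppose $\eta$ solves the adjoint equation and annihilates all terms $\dot J(w)\partial_tw$. Then $\eta$ vanishes on a nonempty open subset of $w^{-1}(\U)$. On the strip this is the argument with regular points from \cite{FHS}; on the half-strip it holds because $\dot J$ may depend on $z$, and $\partial_tw\neq0$ on a dense set. Unique continuation gives $\eta=0$, so $\D$ is onto.

Now fix $z$, and take coordinates near $w(z)$ in which $\Gamma$, if relevant, is linear. Suppose that
$$\ell(\xi)=\langle b_0,\xi(z)\rangle+\langle b_1,\partial_t\xi(z)\rangle$$
vanishes on $\ker\D$. We must show that $\ell=0$. We can write $\ell(\xi)=\eta(\D(\xi,\dot J))$, where $\eta$ is a functional on those $f\in L^p$ that are of class $W^{1,p}$ near $z$. The terms $\dot J(w)\partial_tw$ vanish near $z$. Hence, for every small neighborhood $V$ of $z$, the elliptic estimate gives
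$$|\eta(f)|\leq C_V\bigl(\|f\|_{L^p}+\|f\|_{W^{1,p}(V)}\bigr).$$
Away from $z$, therefore, $\eta$ is a function to which the first paragraph applies, and it vanishes there. Sections vanishing near $z$ are $W^{1,p}$-dense among those vanishing at $z$, so $\eta(f)=\langle b,f(z)\rangle$ for some $b$. Take $\xi=(s-s(z))b$ near $z$. This respects the boundary condition, and $\ell(\xi)=0$ while $D_w\xi(z)=b$. Thus $b=0$ and $\ell=0$.
\end{proof}

\subsection{Floer homology relative to a degeneracy locus}\label{relative}

Let $X$ be a closed manifold with a closed two-form $\omega$. Let $R\subset X$ be a closed submanifold of codimension two, and set $N=X\setminus R$. Suppose that $\omega$ is symplectic on $N$, that $R$ is fibered by two-spheres, and that along $R$ the kernel of $\omega$ is the tangent plane $K$ to the fibers.

\begin{definition}
An almost complex structure $J$ on $X$ is {\em admissible} if it preserves $TR$ and $\omega(\cdot,J\cdot)$ is symmetric and positive semidefinite.
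\end{definition}

Such a $J$ preserves $K$, and is compatible with $\omega$ on $TN$, $TX/K$ and $TR/K$. The orientations it gives to $X$, to $K$ and to the normal bundle of $R$ are therefore independent of $J$.

\begin{assumption}\label{assume}
\begin{enumerate}
\item[(i)] Admissible structures exist.
\item[(ii)] The normal bundle of $R$ has degree $-2$ on each fiber.
\item[(iii)] We are given an open set $W$ with $\overline W\subset N$, and a one-form $\beta$ on $N$ vanishing on $W$, such that $d\beta$ extends smoothly to $X$ and is positive on $K$.
\item[(iv)] $N$ is simply connected, $c_1(TX)=4[\omega]$, and $c_1$ is divisible by $4$ on $\pi_2(N)$.
\end{enumerate}
\end{assumption}

For admissible $J$ and $v\neq0$ we have $\omega(v,Jv)\geq0$, and $d\beta(v,Jv)>0$ whenever equality holds. By compactness of the unit sphere bundle,
$$\Omega=\omega+\varepsilon\,d\beta$$
tames any given compact family of admissible structures once $\varepsilon>0$ is small. This is the form with which we apply Section~\ref{standard}. By \emph{area}, however, we always mean $E(u)=\int u^*\omega$.

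\begin{lemma}\label{meridian}
Every fiber $F\subset R$ has a neighborhood $U\subset X$ such that a meridian of $R$ is not contractible in $U\setminus R$.
\end{lemma}

\begin{proof}
Take the normal disk bundle of $R$ over a product neighborhood of $F$. By (ii), $U\setminus R$ retracts onto $\R P^3$, whose fundamental group is generated by the meridian.
\end{proof}

Let $L_0,L_1\subset W$ be closed, simply connected, spin Lagrangians meeting transversely. A strip is said to go from its limit at $s=+\infty$ to its limit at $s=-\infty$. Two strips with the same limits differ by a sphere. By (iv), there are functions $\A:L_0\cap L_1\to\R$ and $\gr:L_0\cap L_1\to\Z/8\Z$ such that every strip $u$ from $x$ to $y$, holomorphic or not, satisfies
\begin{equation}\label{index}
8E(u)=\ind(u)+\A(x)-\A(y),\qquad
\ind(u)\equiv\gr(x)-\gr(y)\ 
\begin{cases}\text{mod }2&\text{always},\\ \text{mod }8&\text{if $u$ misses $R$}.\end{cases}
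\end{equation}

Fix an admissible \emph{base structure}, and let $J_t$ be a perturbation of it supported in $\U=W$. Call $J_t$ \emph{regular} if all holomorphic strips in $X$ are cut out transversely, and those of index at most $2$ are transverse to $R$. A generic $J_t$ is regular. Indeed, since $J_t$ preserves $TR$, a nontransverse intersection at $z$ means that $(u(z),\partial_tu(z))\in TR$, and $TR$ has codimension $4$ in $TX$. By Lemma~\ref{jets} and the Sard-Smale theorem, such pairs $(u,z)$ generically form a manifold of dimension $\ind(u)-2\leq0$. Translation acts freely on it, so it is empty.

\begin{proposition}\label{compact}
For regular $J_t$, the spaces of holomorphic strips in $N$ of index $k\leq2$ are compact up to translation and breaking into strips in $N$.
\end{proposition}

\begin{proof}
Let $u_n$ be such strips from $x$ to $y$. Since $\beta$ vanishes on the $L_i$, their $\Omega$-energy equals their area, which is fixed by \eqref{index}. Pass to a limit as in (B).

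\emph{Step 1: the bubbles have zero area.} Their areas are nonnegative. If one is positive, then by \eqref{index} the principal pieces have total index at most $k-2$. Nonconstant strips have positive index, so $k=2$ and $x=y$. This contradicts the congruence mod $8$.

\emph{Step 2: the principal pieces miss $R$.} A bubble of zero area is tangent to $\ker\omega$, so it is constant or lies in a fiber. Suppose a principal piece $u$ sends $z$ into a fiber $F$. Any tree attached at $z$ then lies in $F$. Take $U$ from Lemma~\ref{meridian} and a small disk $D$ about $z$. By transversality $u(\partial D)$ is a meridian, hence so is $u_n(\partial D)$ for large $n$. But $u_n(D)\subset U\setminus R$, a contradiction.

All trees are thus attached at points of $N$, so they are constant and no bubbling occurs.
\end{proof}

By (C), the signed count of index one strips in $N$ defines a complex $CF(L_0,L_1)$, graded by $\gr$. Its homology $HF(L_0,L_1;R)$ is independent of the perturbation $J_t$, and invariant under Hamiltonian isotopies of either Lagrangian supported in $W$. This is Floer's continuation argument, with compactness supplied by the same two steps. The moduli spaces involved have dimension at most one, while loss of area lowers the dimension by at least two. So does tangency to $R$, by the proof of Lemma~\ref{jets} with the Hamiltonian term perturbed in $W$. For now the homology may depend on the base structure.

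\section{Moduli spaces}

\subsection{The extended moduli space}

We regard $G$ as the unit quaternions and $\g$ as the imaginary quaternions, with unit sphere $S^2$. For $\eta\in\g$, let $v_\eta$ generate the action of $\exp(t\eta)$. Moment maps satisfy $\iota(v_\eta)\omega=d\langle\mu,\eta\rangle$. Obvious pull-backs are omitted from the notation.

Let $\Sigma^\circ$ be $\Sigma$ minus a disk, based at a boundary point. Standard generators identify $\Hom(\pi_1(\Sigma^\circ),G)$ with $G^{2h}$, and the boundary holonomy with $c=c_h=\prod_i[A_i,B_i]$. Where $c\neq I$, conjugation by $G/\{\pm I\}=SO(3)$ is free and $c$ is a submersion \cite[Section 4]{AMM}. Hence
$$\mm=\{(\rho,\theta)\in G^{2h}\times\g\mid c(\rho)=\exp\theta,\ |\theta|<2\pi\}$$
is a manifold. Its open subset $\{|\theta|<\pi\}$ is the space $N$ of the Introduction. We take the following from \cite[Sections 3, 6, 8 and 9]{AMM}; see also \cite{Je,Hu}.

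\begin{theorem}[Jeffrey, Huebschmann, Alekseev-Malkin-Meinrenken]\label{forms}
There are invariant two-forms $\sigma_h$ on $G^{2h}$ and $\varpi$ on $\g$ with these properties.
\begin{enumerate}
\item[(a)] The form $\omega=\sigma_h-\theta^*\varpi$ on $\mm$ is closed, with moment map $\theta$. Up to normalization it is the Atiyah-Bott form, so it is independent of the generators.
\item[(b)] For either sign, let $\mu=\log(\pm c)$, with $|\mu|<\pi$, on the set where $\pm c\neq-I$. On that set $\sigma_h-\mu^*\varpi$ is symplectic, with moment map $\mu$.
\item[(c)] On $G^{2h}\times G^2$ we have $\sigma_{h+1}=\sigma_h+\sigma_1+\frac12\langle c_h^{-1}dc_h\wedge d\kappa\,\kappa^{-1}\rangle$, where $\kappa=[A_{h+1},B_{h+1}]$. The form $\sigma_1$ vanishes on $G\times\{I\}$ and on $\{I\}\times G$.
\end{enumerate}
\end{theorem}

Write $\theta=(\pi-r)n$ with $n\in S^2$. Set $Z=c^{-1}(-I)$, so that the level $r=0$ is $P=Z\times S^2$. It is an $SO(3)$-bundle over $\B=Z/G\times S^2$. Choose a connection form $a$ on $Z\to Z/G$ and put $\alpha=\langle n,a\rangle$.

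\begin{lemma}\label{model}
A neighborhood of $P$ in $\mm$ is equivariantly diffeomorphic to $P\times(-\delta,\delta)$, compatibly with $n$ and $r$, in such a way that
$$\omega=\omega_\B+d(r\alpha).$$
Here $\omega_\B$ is the sum of a symplectic form on $Z/G$ and the area form $\omega_{S^2}(v_\eta,v_\zeta)=\pi\langle n,[\eta,\zeta]\rangle$.
\end{lemma}

\begin{proof}
Let $\mu=\log(-c)$. By (b) and the equivariant coisotropic embedding theorem \cite{GS}, we may identify $G^{2h}$ near $Z$ with $Z\times\g$ near $Z\times\{0\}$, so that $\mu$ is the projection and
$$\sigma_h-\mu^*\varpi=\omega_{Z/G}-d\langle\mu,a\rangle.$$
On $\mm$ we have $\mu=-rn$. This gives the diffeomorphism and turns the last term into $d(r\alpha)$. What remains of $\omega$ is $\mu^*\varpi-\theta^*\varpi$, a form on $S^2\times(-\delta,\delta)$ with moment map $\theta-\mu=\pi n$. The orbits there have codimension one, so the moment map determines the form, which must be $\omega_{S^2}$.
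\end{proof}

\subsection{Symplectic cutting}

Near $P$, the circle $\R/\pi\Z$ acts freely, with $\tau$ conjugating $\rho$ by $\exp(\tau n)$. The cut \cite{Le,MW} is the closed manifold $X=N\cup R$ obtained from $\{|\theta|\leq\pi\}$ by collapsing the circles in $P$. Thus $R=P/S^1$ is a sphere bundle over $\B$. A neighborhood of $R$ is the disk bundle associated to $P\to R$, with $r$ the squared radius, and $\omega$ descends to $X$. Put $W=\{|\theta|<\pi/2\}$.

\begin{proposition}\label{cut}
After $\omega$ is rescaled by a constant independent of $h$, the triple $(X,\omega,R)$ is as in Section~\ref{relative} and satisfies Assumption~\ref{assume}.
\end{proposition}

\begin{proof}
The form $\alpha$ is a connection on the circle bundle $P\to R$. The part of $\ker\alpha$ tangent to the fibers of $P\to\B$ is the plane $K=n^\perp\subset\g$, on which $d\alpha(\eta,\zeta)=\langle n,[\eta,\zeta]\rangle$. Let $\HH\cong T\B$ be the $d\alpha$-orthogonal complement of $K$ in $\ker\alpha$. Near $R$, the bundle $TX$ splits into the disk directions, $K$ and $\HH$, and Lemma~\ref{model} becomes
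\begin{equation}\label{blocks}
\omega=(dr\wedge\alpha)\ \oplus\ r\,d\alpha\ \oplus\ (\omega_\B+r\,d\alpha).
\end{equation}
So $\ker\omega=K$ along $R$. Choose $J$ on the three summands compatible with $dr\wedge\alpha$, $d\alpha$ and $\omega_\B+r\,d\alpha$, and extend it compatibly over $N$. This proves (i).

Over a fiber $F$ the normal circle bundle is $SO(3)$, so its degree is $\pm2$. The sign is negative because $\alpha$ is a positive angular form and $d\alpha>0$ on $F$. This proves (ii).

For (iii), take any connection form $\tilde a$ for the $SO(3)$-action on $\{c\neq I\}$. Set $\beta=\chi(|\theta|)\langle n,\tilde a\rangle$, where $\chi=0$ on $[0,\pi/2]$ and $\chi=1$ near $\pi$. Near $P$ this is a connection for the circle action, so $d\beta$ descends to $X$. On $K$ it agrees with $d\alpha$.

For (iv), note that $G^{2h}$ is $2$-connected and $Z$ has codimension three. Hence $N$ is simply connected, and $\pi_2(N)=H_2(N)$ is generated by the linking spheres $\Delta=\{\rho\}\times S^2\times\{r\}$. These have the area of $\omega_{S^2}$, which we normalize to $1$. Over $\Delta$ the first summand in \eqref{blocks} is trivial and $\HH$ has degree $2$. So does $K$, since the formulas for $d\alpha$ and $\omega_{S^2}$ show that $\eta\mapsto v_\eta$ is an oriented isomorphism $K\to TS^2$. Thus $c_1(\Delta)=4$. On a fiber, $c_1(F)=-2+2+0=0=\omega(F)$. Finally, since $F\cdot R\neq0$, the spheres $\Delta$ and $F$ span $H_2(X;\R)$.
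\end{proof}

The monotonicity of $N$, recovered here, is due to Meinrenken and Woodward \cite{MeW}, and that of $X$ to \cite{MW}.

\section{Symplectic instanton homology}\label{definition}

A handlebody $H$ bounding $\Sigma$ determines $L(H)=\Hom(\pi_1(H),G)\subset\{\theta=0\}$. In suitable generators this is $(G\times\{I\})^h$. It is therefore simply connected and spin, and it is Lagrangian by Theorem~\ref{forms}(c).

Given a splitting $Y=H_0\cup_\Sigma H_1$, orient $\Sigma$ as $\partial H_0$. Let $L_1=L(H_1)$, and let $L_0$ be obtained from $L(H_0)$ by a Hamiltonian isotopy in $W$ that makes it transverse to $L_1$. Set
$$HSI(\Sigma;H_0,H_1)=HF(L_0,L_1;R).$$
This is the definition in \cite{MW}. The base structure chosen there preserves $R$ and is $\omega$-compatible on $N$, so it is admissible. We allow any admissible base structure.

\section{Invariance}\label{invariance}

\subsection{The correspondence}

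Stabilize the splitting next to the deleted disk, and mark the resulting objects with primes. In $G^{2h+2}=G^{2h}\times G\times G$ we may take
$$L_0'=L_0\times G\times\{I\},\qquad L_1'=L_1\times\{I\}\times G.$$
Indeed, these formulas hold before $L(H_0)$ is perturbed. By Lemma~\ref{corr}(b) below, the perturbation moves $L(H_0)\times G\times\{I\}$ through Lagrangians in $W'$. As they are simply connected, the isotopy is Hamiltonian, with support in $W'$. The Lagrangians $L_0',L_1'$ are transverse, and $j(x)=(x,I,I)$ identifies $L_0\cap L_1$ with $L_0'\cap L_1'$.

The submanifold $\mm\times G\times\{I\}\subset\mm'$ is invariant, and its projection to $\mm$ is equivariant and preserves $\theta$. Cutting it gives a closed submanifold $C\subset X'$ and a bundle $q:C\to X$ with fiber $G$.

\begin{lemma}\label{corr}
\begin{enumerate}
\item[(a)] $C$ is transverse to $R'$, and $C\cap R'=q^{-1}(R)$. This set is a union of fibers of $R'$, each mapped by $q$ onto a fiber of $R$. The map $dq$ identifies the oriented normal planes of $R'$ and $R$.
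\item[(b)] $\omega'|_C=q^*\omega$, and $\beta'$ can be chosen so that $\beta'|_C=q^*\beta$.
\item[(c)] Along $j(N)$ we have $TN'=TN\oplus(\g\oplus\g)$ symplectically, with a constant form on $\g\oplus\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $B_{h+1}=I$ is preserved by conjugation, and $q$ respects $r$ and the circle action. This gives (a). The commutator $\kappa$ is constant on $\{B_{h+1}=I\}$ and has zero differential at $(I,I)$, so the claims about $\omega'$ follow from Theorem~\ref{forms}(c). For $\beta'$, extend the pull-back of $\tilde a$ from the closed invariant submanifold $\{B_{h+1}=I\}$ of $\{c'\neq I\}$.
\end{proof}

Give $X\times X'$ the symplectic form $(-\Omega)\oplus\Omega'$, with the same $\varepsilon$ in both factors, and measure area with $(-\omega)\oplus\omega'$. There are three simply connected Lagrangians
$$\Lambda_0=L_0\times L_0',\qquad\Lambda_1=L_1\times L_1',\qquad\Gamma=\{(q(m),m)\mid m\in C\}.$$
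The part of $\Gamma$ in $N\times N'$ is $\{(x,x,A,I)\}\cong N\times G$, which is simply connected and parallelizable. From this description, the intersections $\Gamma\cap\Lambda_0\cong L_0\times G$ and $\Gamma\cap\Lambda_1\cong L_1$ are clean, connected and simply connected.

\subsection{Seamed strips}

Let $J_t$ and $J_t'$ be regular on $X$ and $X'$. No relation between their base structures is assumed. On the half-strip take the family
$$(-J_{\gamma(s)t})\oplus J'_{\gamma(s)t},$$
where $\gamma$ increases from $0$ for $s\leq1$ to $1$ for $s\geq2$. Perturb it generically in $\U=W\times W'$. It remains a product near $R\times X'$ and $X\times R'$.

\begin{definition}
A {\em seamed strip} from $x$ to $y$ is a solution $w=(v,v')$ on the half-strip, with boundary conditions $\Lambda_0,\Gamma,\Lambda_1$ and limit $(y,j(x))$.
\end{definition}

Reflecting $v$ in the seam $s=0$ recovers the picture in the Introduction.

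\begin{lemma}\label{constants}
The constant seamed strips are regular, of index zero.
\end{lemma}

\begin{proof}
The linearized problem lives in a symplectic vector space and has linear Lagrangian boundary conditions. By Stokes' theorem an element of its kernel has zero energy. It is therefore constant, and zero because it decays at the end.

To compute the index, use Lemma~\ref{corr}(c) and deform the complex structure to a constant, split one. We can arrange that $T_xN=\C^{3h}$ in both factors, with $T_xL_0=\R^{3h}$ and $T_xL_1=i\R^{3h}$, and that $\g\oplus\g=\R^3\oplus i\R^3$. Write a section as $(\xi,\xi',\zeta)\in\C^{3h}\oplus\C^{3h}\oplus\C^3$. In the variables $\xi'+\bar\xi$, $\xi'-\bar\xi$ and $\zeta$, the operator is a sum of scalar $\bar\partial$-operators. Their boundary conditions on the bottom, seam and top are $(\R,\R,i\R)$ or $(\R,i\R,i\R)$. In either case one corner is a removable puncture. What is left is a constant strip between transverse lines, which has index zero.
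\end{proof}

\begin{lemma}\label{same}
The relations \eqref{index} hold, with the same functions $\A$ and $\gr$, for strips in $X'$ and for seamed strips. For the latter, the congruence mod $8$ applies to those in $N\times N'$.
\end{lemma}

\begin{proof}
The statement is topological. The boundary conditions are simply connected and the $\Gamma\cap\Lambda_i$ are connected, so two maps of the same kind with the same limits differ by a sphere. If both maps miss the hypersurfaces, so can the sphere. By Assumption~\ref{assume}(iv), it suffices to check one map of each kind from $x$ to $y$ that misses them. Take a strip $u$ in $N$. By Lemma~\ref{corr}(c), $j\circ u$ has the same area and index as $u$. By Lemma~\ref{constants}, so does the concatenation of $u$ with the constant seamed strip at $x$.
\end{proof}

By Lemmas~\ref{jets} and~\ref{constants}, all seamed strips are regular. Moreover, in index at most $1$, the derivative $\partial_tv$ is nowhere tangent to $R$ at a point of $v^{-1}(R)$, and likewise for $v'$ and $R'$. Indeed, such a tangency is a condition of codimension $4$, in $T(X\times X')$ at an interior point and in $T\Gamma$ on the seam, while the point has at most two parameters.

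\begin{proposition}\label{seamcompact}
The spaces of seamed strips in $N\times N'$ of index $k\leq1$ are compact up to breaking off strips in $N$ or $N'$.
\end{proposition}

\begin{proof}
We follow Proposition~\ref{compact}. The form $\beta'-\beta$ vanishes on all three boundary conditions, so energy equals area. A sequence $w_n$ thus has a limit as in (B). Its principal pieces are a seamed strip $w=(v,v')$ and pairs of strips in $X$ and $X'$, all of nonnegative index. By Lemma~\ref{same}, a bubble of positive area would leave them total index at most $k-2<0$. So all bubbles have zero area, and each factor of a bubble is constant or lies in a fiber. Step 2 of Proposition~\ref{compact}, applied to each factor, shows that no principal piece meets $R$ or $R'$ at an interior point.

Suppose instead that $z$ is on the seam, with $v'(z)$ in a fiber $F'\subset R'$ and $v(z)\in F=q(F')$. Any tree at $z$ lies in $F\times F'$. Since $C$ is transverse to $R'$, it has a tubular neighborhood in which $R'$ is a union of normal disks. Composing the tubular projection with $q$ extends $q$ to a map $\hat q$, with $\hat q^{-1}(R)=R'$ near $C$. On a small disk $D\subset\C$ centered at $z$, define the continuous map
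$$\hat w(s,t)=\begin{cases}v(-s,t),&s\leq0,\\ \hat q(v'(s,t)),&s\geq0,\end{cases}$$
and define $\hat w_n$ likewise. Let $U\supset F$ be as in Lemma~\ref{meridian}. By (B), if $D$ is small and $n$ is large, $\hat w_n$ is defined and maps $D$ into $U\setminus R$.

Consider the derivatives at $z$ of the two halves of $\hat w$, projected to the normal plane of $R$. They agree on $\partial_t$, where they are nonzero. Each is complex linear for a complex structure inducing the given orientation, by Lemma~\ref{corr}(a). So they map the two half-planes isomorphically onto opposite sides of one line. Hence $\hat w(\partial D)$ is a meridian, and so is $\hat w_n(\partial D)$ for large $n$. This contradicts Lemma~\ref{meridian}.

The horizontal sides and the corners map to $W\times W'$. So the principal pieces lie in $N\times N'$, and as before there are no bubbles.
\end{proof}

\begin{theorem}\label{stab}
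The relatively $\Z/8\Z$-graded complexes $CF(L_0',L_1')$ and $CF(L_0,L_1)$ are isomorphic.
\end{theorem}

\begin{proof}
By (C), the spaces of seamed strips in $N\times N'$ are oriented. By Proposition~\ref{seamcompact}, there are finitely many of index zero from $x$ to $y$. Let $m(x,y)$ be their signed number, and set
$$\Psi:CF(L_0',L_1')\to CF(L_0,L_1),\qquad\Psi(j(x))=\sum_y m(x,y)\,y.$$
This preserves $\gr$ by Lemma~\ref{same}. By Proposition~\ref{seamcompact} and (C), an end of an index one moduli space consists of an index zero seamed strip and an index one strip in $N$ or $N'$, and each such pair occurs once. The linearized operators split at the end of the half-strip, so these strips carry the signs of the differential on $\Hom(CF(L_0',L_1'),CF(L_0,L_1))$. Thus $\Psi$ is a cycle in that complex, that is, a chain map.

A seamed strip counted by $m(x,y)$ has area $(\A(x)-\A(y))/8$. This is positive unless the strip is constant, in which case $x=y$. By Lemma~\ref{constants},
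$$\Psi(j(x))=\pm x+\sum_{\A(y)<\A(x)}m(x,y)\,y.$$
A triangular matrix with diagonal entries $\pm1$ is invertible over $\Z$.
\end{proof}

\subsection{Proof of invariance}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{stab} holds for arbitrary base structures on $X$ and $X'$. Fixing the one on $X'$ shows that $HSI(\Sigma;H_0,H_1)$ is independent of the one on $X$. By Theorem~\ref{forms}(a), the group then depends only on the oriented diffeomorphism type of the splitting with its deleted disk and base point. Any two choices of disk and base point are related by an isotopy of $\Sigma$, which extends over both handlebodies. So isotopic splittings have isomorphic groups, and by Theorem~\ref{stab} so do a splitting and its stabilization. The Reidemeister-Singer theorem \cite{Re,Si} says that any two splittings of $Y$, with their handlebodies ordered, become isotopic after finitely many stabilizations. This finishes the proof.
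\end{proof}

\subsection{Comparison with other approaches}

The proof in \cite[Section 6]{MW} constructs quilted Floer homology relative to hypersurfaces, together with an intersection theory for quilts. It then adapts the $Y$-maps of \cite{LL}, which requires control of quilted cylinder bubbles at an end that can approach $R$. The resulting composition theorem is applied three times. Cazassus's construction of $HSI$ through Floer field theory \cite{Ca1} relies on the same theorem. The argument above has no intermediate Floer groups and uses one correspondence, which is only ever paired with $\Lambda_0$ and $\Lambda_1$. Both corners therefore stay away from $R$, and Lemma~\ref{meridian} takes the place of the intersection theory.

We also obtain an isomorphism of complexes, and independence of the base structure among all admissible ones. We have not compared $\Psi$ with the isomorphism of \cite{MW}. For naturality, which goes beyond Theorem~\ref{main}, see \cite{Ca2}.

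\end{document}
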